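\documentclass[aps,prl,reprint,nofootinbib]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{The Bulk Spectrum of One Optimization-Induced Laplacian\\ Determines the Parisi Order Parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Gibbs sample of the dense maximum-average subtensor problem contracts the disorder tensor into a random matrix. The bulk spectrum of this matrix is a semicircle in every phase. The overlap distribution is known to appear when one takes the difference of two such matrices and averages its spectrum over samples. We prove that one matrix is enough. For a single disorder realization and a single sample, the bulk spectrum of its graph Laplacian converges to an explicit transform of the overlap distribution. We also prove that this transform is one-to-one at every density other than $1/2$, and we invert it by comparing the two tails of the local-field law. The results hold for every tensor order and temperature, with no assumption on the pattern of replica symmetry breaking.
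\end{abstract}
\maketitle

The spectrum of a large random matrix forgets most details of its entries, but it does remember a diagonal of order one. Adding such a diagonal to a Wigner matrix deforms the semicircle in a way that can be undone \cite{Pastur}. Graph Laplacians, whose diagonal consists of row sums, are a natural example. With independent entries the row sums are Gaussian and the spectrum is again universal \cite{BDJ}. When a Gibbs measure has selected the entries, the row sums need not be Gaussian, and one may ask how much of that measure they record.

For a glassy measure the quantity of interest is the disorder-averaged law $P$ of the overlap between two samples \cite{MPV}. P\'erez Castillo \cite{PC} studied its spectral signatures in the Boolean $p$-body maximum-average subtensor problem ($p$-MAS) \cite{Erba}. There a sample $\sigma$ contracts the disorder tensor into a matrix $M(\sigma)$, whose bulk is a semicircle independent of $P$. The difference $M(\sigma^1)-M(\sigma^2)$ instead has an averaged spectrum that is a transform of $P$. That construction leaves two issues open. A given pair yields only the spectrum at its own random overlap, so in a broken phase the transform requires an average over pairs and disorder. It is also not shown there that the transform determines $P$.

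Several earlier results are close to ours. In the Sherrington--Kirkpatrick model, M\'ezard and Parisi found that the mean squared projections of the spins on the eigenvectors of the couplings are self-averaging, and computed them \cite{MP}. Local-field laws were derived from the Parisi solution in Refs.~\cite{Fields}, and rigorous spin distributions for generic Ising models in Ref.~\cite{AJ}. Local fields also govern the Hessian spectra of vector spin glasses \cite{BM}. Dembo and Subag described the landscape around a Gibbs sample of finite-step spherical models \cite{DS}. Aronow and Lopatto identified the overlap law of unperturbed even Ising models, using large exponential moments of cavity fields to separate overlap levels \cite{AL}. We know of no earlier proof that a local-field law, or the eigenvalue density of one matrix, determines $P$.

Our central result is that the Laplacian of the single matrix $M(\sigma)$ resolves both issues. Its bulk spectrum is self-averaging, it is an explicit transform of $P$, and the transform can be inverted. The mechanism is as follows. The row sums of $M(\sigma)$ are local fields. A very atypical field in one replica biases the same site in every other replica, by an amount set by their overlap. Each tail of the field law therefore contains the Laplace transform of $P$, mixed with terms from larger groups of replicas. The two tails carry different powers of a fugacity in front of these terms, which lets us separate them.

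Indeed, fix $p\ge2$, $\beta>0$ and $0<m<1$. Let $J_A$ be independent standard Gaussians indexed by the $p$-subsets $A$ of $[N]$. Configurations $\sigma\in\{0,1\}^N$ have exactly $n$ ones, with $n/N\to m$, and Gibbs weight $e^{\beta H(\sigma)}$, where
\begin{equation}
H(\sigma)=\sqrt{\frac{p!}{N^{p-1}}}\sum_{A}J_A\prod_{i\in A}\sigma_i .
\end{equation}
Brackets denote Gibbs averages, and $q_{ab}=\sigma^a\cdot\sigma^b/N$. We take limits along any sequence of sizes on which the law of $q_{12}$ under $\EE\langle\cdot\rangle$ converges, and call the limit $P$. By compactness, every sequence has such a subsequence.

On the $n$ selected sites, the matrix of Ref.~\cite{PC} has zero diagonal and entries
\begin{equation}
M_{ij}=\sqrt{\frac{p!}{N^{p-1}}}\sum_{A\ni i,j}J_A\prod_{k\in A}\sigma_k ,
\end{equation}
of variance asymptotic to $a_m/N$, with $a_m=p(p-1)m^{p-2}$. Our observable is its Laplacian,
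\begin{equation}
\Lambda=\diag(R)-M,\qquad R_i=\sum_jM_{ij}=(p-1)h_i ,
\end{equation}
where $h_i=H|_{\sigma_i=1}-H|_{\sigma_i=0}$ is the local field.

To state the transform, put $\tau(q)=\beta^2pq^{p-1}$ and $T=\tau(m)$. Let $\mu$ be the law of $\tau(q)$ under $P$, and let $x(t)=\mu([0,t])$. Solve the Parisi equation
\begin{equation}
\Phi_t=-\tfrac12\big(\Phi_{yy}+x(t)\Phi_y^2\big),\qquad \Phi(T,y)=\ln(1+e^y).
\label{pde}
\end{equation}
For a step function $x$ this is the usual Cole--Hopf recursion. It extends to all $x$ because $\Phi$ is Lipschitz in $x$ for the $L^1$ norm \cite{Guerra}. With $B_t$ a standard Brownian motion, define
\begin{equation}
F(c,\theta)=\EE\exp\Big[-\int\Phi(t,c+B_t-\theta t)\,\mu(dt)\Big].
\label{F}
\end{equation}
Since $\Phi(t,\cdot)$ increases strictly from $0$ to $\infty$, the equation $F(c,0)=1-m$ fixes a unique chemical potential $c$. Define a law $\nu$ by
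\begin{equation}
\int f\,d\nu=\frac1m\EE\Big[f(B_T)\,e^{c+B_T-\int\Phi(t,c+B_t)\mu(dt)}\Big].
\label{nu}
\end{equation}
Finally, for $\operatorname{Im}z>0$, let $g(z)$ be the unique solution with $\operatorname{Im}g<0$ of
\begin{equation}
g(z)=\int\frac{\nu(d\eta)}{z-(p-1)\eta/\beta-ma_m\,g(z)} .
\label{transform}
\end{equation}
We prove two statements.

(i) The law $P$ is supported in $[m^2,m]$. For every $\operatorname{Im}z>0$ and $\varepsilon>0$ there is a $\delta>0$ such that, for all large $N$,
\begin{equation}
\operatorname{Prob}\Big\{\Big|\frac1n\Tr(z-\Lambda)^{-1}-g(z)\Big|>\varepsilon\Big\}\le e^{-\delta N}.
\label{main}
\end{equation}
The probability refers to one draw of $J$ and one Gibbs sample.

(ii) If $m\ne1/2$ or $p=2$, the map $P\mapsto g$ is one-to-one on the set of all probability measures on $[m^2,m]$. In the remaining case $g$ still decides whether $P$ is a point mass.

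We begin the proof of (i) with concentration. As a temporary device, consider the Gibbs weight $e^{\cE(\sigma)}$ with
\begin{equation}
\cE=\beta H+V,\qquad V=s\sum_{r=1}^N2^{-r}V_r .
\end{equation}
Here $V_r(\sigma)=N^{-r/2}\sum V_{i_1\dots i_r}\sigma_{i_1}\cdots\sigma_{i_r}$ has independent standard Gaussian coefficients, and $s$ is either $0$ or $N^{1/4}$. Collect all the Gaussians in a vector $\omega$, so that $\cE(\sigma)=\omega\cdot e(\sigma)$. Given the sample $\sigma$, the density of $\omega$ is proportional to
\begin{equation}
\exp\big[-|\omega|^2/2+\omega\cdot e(\sigma)-\ln Z(\omega)\big],
\end{equation}
where $Z$ is the partition function. Since $\ln Z$ is convex, the Bakry--\'Emery criterion \cite{Ledoux} gives, for any $f$ that is $L$-Lipschitz in $\omega$,
\begin{equation}
\EE\big[e^{\theta(f-\EE[f|\sigma])}\,\big|\,\sigma\big]\le e^{\theta^2L^2/2}.
\label{conc}
\end{equation}
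Site permutations act transitively on configurations, so $\EE[f|\sigma]$ is a constant when $f$ is permutation invariant. This conditioning argument is taken from recent work \cite{LC}. We draw three consequences from it.

First, define the total field and the tensor degree,
\begin{equation}
\eta_i=\cE|_{\sigma_i=1}-\cE|_{\sigma_i=0},\qquad d_i=\sqrt{\frac{p!}{N^{p-1}}}\sum_{A\ni i}J_A ,
\end{equation}
and let $\cL_N$ be the empirical law of the triples $(\sigma_i,\eta_i,d_i)$. For fixed $\sigma$ and standard Gaussian $\omega$, these fields have variances $O(1)$ and covariances $O(1/N)$ between distinct sites. The linear map $\omega\mapsto(\eta,d)$ thus has bounded norm. The $\cL_N$-average of a bounded Lipschitz function is then $O(N^{-1/2})$-Lipschitz in $\omega$. By Eq.~\eqref{conc}, it deviates from its mean by a fixed amount with exponentially small probability.

Integration by parts also gives $\EE[\omega|\sigma]=e(\sigma)-\EE[\langle e\rangle|\sigma]$. The covariances of $\eta_i$ and $d_i$ with any $\cE(\sigma')$ are $O(1)$, so their conditional means are bounded. By Eq.~\eqref{conc}, so are all their exponential moments. The same estimate shows that $\eta_i-\beta h_i\to0$ in mean square, since its variance and covariances are $O(s^2/N)$.

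Second, the limit of $\cL_N$ does not depend on $s$. The relative entropy of the joint law of $(\omega,\sigma)$ with respect to its version at $s=0$ is
\begin{equation}
\EE\big[\langle V\rangle_s-\ln\langle e^V\rangle_0\big]\le\EE\langle V\rangle_s\le s^2 ,
\end{equation}
by Jensen's inequality and integration by parts. The entropy inequality and Eq.~\eqref{conc} at $s=0$ then apply to empirical averages of bounded Lipschitz functions of $(\sigma_i,\beta h_i,d_i)$. They show that the two means differ by $O(s/\sqrt N)$.

Third, take $s=N^{1/4}$. Equation~\eqref{conc} bounds the variance of $V_r(\sigma^1)$ by one. Its covariance with a bounded function $f$ of the overlaps of $k$ replicas is therefore $O(1)$. Integrating by parts in $V_r$ and dividing by $s2^{-r}$ gives
\begin{equation}
k\,\EE\langle fq_{1,k+1}^r\rangle-\EE\langle f\rangle\EE\langle q_{12}^r\rangle-\sum_{l=2}^k\EE\langle fq_{1l}^r\rangle\to0
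\end{equation}
for every $r$. These are the Ghirlanda--Guerra identities.

We use the following known facts about Gram arrays that satisfy these identities \cite{Panchenko}. Their entries are nonnegative and ultrametric. Their law is a continuous function of the law of $q_{12}$, and it is that of a Ruelle cascade when $q_{12}$ takes finitely many values. Nonnegativity, applied to the centered vectors $\sigma^a-(n/N)\mathbf 1$, shows that limiting overlaps lie in $[m^2,m]$.

Next we compute the limit of $\cL_N$, for either value of $s$, by adding a site $0$. We keep $n$ and all normalizations unchanged. The field $Y(\sigma)$ on the new site and its degree $d_0$ are centered, jointly Gaussian and independent of the $N$-site system. Up to uniform $o(1)$ errors,
\begin{equation}
\EE\, Y(\sigma^1)Y(\sigma^2)=\tau(q_{12}),\quad \EE\, Yd_0=\kappa,\quad \EE\, d_0^2=p,
\end{equation}
with $\kappa=\beta pm^{p-1}>0$.

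The density constraint needs care, because $\sigma_0=1$ leaves only $n-1$ ones on the old sites. Each such configuration is obtained in $N-n+1$ ways by emptying a site $j$ of a configuration $\sigma$ with $n$ ones. Writing $\sigma^{(j)}$ for the result, the total weight of $\sigma_0=1$ is exactly
\begin{equation}
Z\,\Big\langle\frac1{N-n+1}\sum_j\sigma_je^{-\eta_j}e^{Y(\sigma^{(j)})}\Big\rangle .
\end{equation}
The difference $Y(\sigma^{(j)})-Y(\sigma)$ has variance $O(1/N)$. The factor $(N-n+1)^{-1}\sum_j\sigma_je^{-\eta_j}$ concentrates in $L^1$ at its mean $e^{c_N}$, by truncation and the first consequence above. The same bounds keep $c_N$ bounded. Hence, for bounded Lipschitz $f$,
\begin{multline}
\EE f(\sigma_0,\eta_0,d_0)=\\
\EE\frac{\big\langle f(0,Y,d_0)+e^{c_N+Y}f(1,Y,d_0)\big\rangle}{\langle1+e^{c_N+Y}\rangle}+o(1).
\label{cavity}
\end{multline}
The $L^1$ errors pass through the ratio because it is bounded and its denominator is at least one.

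By symmetry, the left side is the mean empirical law of the enlarged system, and that empirical law concentrates. Given $\sigma_0=0$, the old disorder and spins have density at most $(N+1)/(N+1-n)$ with respect to their $N$-site law. On this event the old fields are unchanged and the degrees change by $o(1)$. The two systems therefore have the same limiting empirical law, so Eq.~\eqref{cavity} also describes $\cL_N$.

We can now show that the perturbation does not alter $P$. Pass to a subsequence on which $\cL_N$, $c_N$ and the overlap arrays converge for both values of $s$. The laws on the right side of Eq.~\eqref{cavity} have a common limit and uniformly bounded exponential moments, so these moments have common limits too. The choice $f=\sigma e^{-\eta}$ shows that $c=\lim c_N$ is the same for both values of $s$.

Now choose $f=(1-\sigma)e^{\theta\eta+\theta'd}$. The exponential shifts the Gaussian field of a second replica by $\theta\tau(q_{12})+\theta'\kappa$. Using $0\le(1+w)^{-1}-1+w\le w^2$ for $w\ge0$, the right side tends to
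\begin{multline}
e^{\theta^2T/2+\theta\theta'\kappa+p\theta'^2/2}\\
\times\Big[1-e^{c+T/2+\theta'\kappa}\lim_N\EE\big\langle e^{\theta\tau(q_{12})}\big\rangle+O(e^{2\theta'\kappa})\Big].
\label{degree}
\end{multline}
Letting $\theta'\to-\infty$ shows that the limiting Laplace transform of $\tau(q_{12})$ is independent of $s$. Thus the perturbed overlap law also tends to $P$, and $P$ is supported in $[m^2,m]$.

It suffices, then, to evaluate Eq.~\eqref{cavity} at $s=N^{1/4}$. Its right side is a continuous functional of the law of the overlap array. To see this, replace both Gibbs averages by averages over $k$ replicas, which costs $O(k^{-1/2})$ uniformly in $N$. We may therefore work with a cascade having atoms $t_1<\dots<t_k$, and then pass to the limit in $\mu$. Put $t_{k+1}=T$.

For a cascade, $\EE\ln\langle e^{\varphi(c+Y)}\rangle$ is the value at $(0,c)$ of the Cole--Hopf recursion with terminal function $\varphi$ \cite{Panchenko}. Differentiate with respect to $\varphi$ at $\varphi(y)=\ln(1+e^y)$. This shows that the field $\eta$ has the law of $B_T$ under the normalized weight
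\begin{equation}
\prod_{l=1}^k e^{x(t_l)[\Phi(t_{l+1},c+B_{t_{l+1}})-\Phi(t_l,c+B_{t_l})]} .
\end{equation}
Summation by parts turns this weight into
\begin{equation}
(1+e^{c+B_T})\,e^{-\int\Phi(t,c+B_t)\mu(dt)} .
\label{weight}
\end{equation}
By Eq.~\eqref{cavity}, its two terms correspond to $\sigma=0$ and $\sigma=1$. The first has mass $1-m$, which is the equation $F(c,0)=1-m$. The second is $m\nu$. The answer is the same on every subsequence. Hence in the original model the empirical law of $\beta h_i$ over the selected sites converges to $\nu$, with exponentially small deviation probabilities.

To finish (i) we must handle the dependence between $R$, $M$ and $\sigma$. We do so by treating all configurations at once, as Subag did for spherical Hessians \cite{Subag}. Fix a deterministic $\sigma$. Two entries of $M$ whose index pairs cover $2+j$ sites have covariance
\begin{equation}
v_j=\frac{p!}{N^{p-1}}\binom{n-2-j}{p-2-j},\qquad j=0,1,2 .
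\end{equation}
Split the symmetric zero-diagonal matrices into those with zero row sums and their orthogonal complement, which consists of matrices with entries $u_i+u_j$. The covariance operator preserves both subspaces. On the first it is multiplication by $v=v_0-2v_1+v_2$, and $nv\to ma_m$.

The first component of $M$ is thus independent of $R$. Complete it, using independent randomness, to a Wigner matrix $W$ with entry variance $v$. Then $W$ is independent of $R$, and
\begin{equation}
M=W+u\mathbf 1^{\top}+\mathbf 1u^{\top}-2\diag(u).
\end{equation}
Taking row sums gives $|u|\le|R-W\mathbf 1|/(n-2)$. The Gaussian vector $R-W\mathbf 1$ has bounded covariance norm, so $|u|=O(1)$ outside an event of probability $e^{-\delta N^2}$. A perturbation of rank two, or of bounded Frobenius norm, changes the normalized resolvent trace by $o(1)$.

Given $R$, the trace $n^{-1}\Tr(z-\diag R+W)^{-1}$ is an $O(1/N)$-Lipschitz function of standard Gaussians. It lies within $\varepsilon$ of its average over $W$ except with probability $e^{-\delta N^2}$. There are at most $2^N$ configurations, so these estimates hold for all of them simultaneously, and in particular for the Gibbs sample. By Pastur's theorem \cite{Pastur}, the average over $W$ tends to the solution of Eq.~\eqref{transform} whenever the empirical law of $\beta R_i/(p-1)$ tends to $\nu$. This proves (i).

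We turn to (ii), with $P$ now an arbitrary probability measure on $[m^2,m]$. Equation~\eqref{transform} gives the Stieltjes transform of $(p-1)\eta/\beta$ at the points $z-ma_mg(z)$, which fill an open set. Hence $g$ determines $\nu$, and it remains to recover $\mu$ from $\nu$.

Put $\chi(t)=\int_t^Tx(t')\,dt'$ and $\tilde c=-c-\chi(0)$. The two tails of $\nu$ are described by
\begin{align}
m\int e^{-(\theta+1)\eta}\,\nu(d\eta)&=e^{c+\theta^2T/2}F(c,\theta),\label{left}\\
m\int e^{\theta\eta}\,\nu(d\eta)&=e^{\theta\chi(0)+\theta^2T/2}F(\tilde c,\theta).\label{right}
\end{align}
The first identity is the Cameron--Martin formula applied to Eq.~\eqref{nu}. The second rests on the particle--hole symmetry
\begin{equation}
\Phi(t,y)=y+\tfrac12\chi(t)+\Phi\big(t,-y-\chi(t)\big),
\end{equation}
which holds because both sides solve Eq.~\eqref{pde}. Insert it in Eq.~\eqref{nu}, and use $B_T-\int B_t\,d\mu=\int_0^Tx\,dB$ and $\int\chi\,d\mu=\int_0^Tx^2dt$. The factor $\exp\int_0^T(\theta+x)\,dB$ then shifts $B_t$ by $\theta t+\chi(0)-\chi(t)$. The reflection $B\to-B$ gives Eq.~\eqref{right}.

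At $\theta=0$, Eq.~\eqref{left} determines $c$. We show below that $F\to1$ as $\theta\to\infty$, so Eq.~\eqref{right} determines $\chi(0)$ and hence $\tilde c$. Thus $\nu$ determines both $F(c,\cdot)$ and $F(\tilde c,\cdot)$. Moreover $F(c,0)=1-m$ and $F(\tilde c,0)=m$, so $c\ne\tilde c$ whenever $m\ne1/2$.

We now expand $F$ in the fugacity $e^c$. For a step function $x$, the cascade representation reads $\Phi(t,y)=\EE\ln(1+e^yS_t)$. Here $S_t$ is a cascade average of exponentials of centered Gaussians of variance $T-t$. Jensen's inequality gives $\EE S_t^k\le e^{k^2T/2}$. Taylor's formula then yields, for every $K\ge0$ and all real $y$,
\begin{equation}
\Big|\Phi(t,y)-\sum_{k=1}^Kb_k(t)e^{ky}\Big|\le C_Ke^{(K+1)y},
\label{series}
\end{equation}
with $C_K$ independent of $t$ and $x$. The $y$-derivatives expand in the same way. Equation~\eqref{pde} therefore gives the triangular system
\begin{equation}
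b_k'=-\frac{k^2}2b_k-\frac{x(t)}2\sum_{j=1}^{k-1}j(k-j)\,b_jb_{k-j},
\label{ode}
\end{equation}
with $b_k(T)=(-1)^{k-1}/k$. In particular $b_1=e^{(T-t)/2}$. By continuity in $x$, Eq.~\eqref{series} and the integrated form of Eq.~\eqref{ode} hold for every $\mu$.

Let $t_*$ be the smallest point in the support of $\mu$. It satisfies $t_*\ge\tau(m^2)>0$. For $\theta\ge0$, the integral in Eq.~\eqref{F} lies between $0$ and $Ce^{-\theta t_*+\max_tB_t}$, and $e^{\max_tB_t}$ has all moments. We may therefore expand the exponential and insert Eq.~\eqref{series}. As $\theta\to\infty$,
\begin{multline}
F(c,\theta)=1+\sum_{k=1}^Ke^{kc}\int e^{-\theta\ell}\,\Gamma_k(d\ell)\\
+O\big(e^{-(K+1)t_*\theta}\big),
\label{expansion}
\end{multline}
and likewise with $\tilde c$ in place of $c$. The signed measures $\Gamma_k$ do not depend on $c$:
\begin{multline}
\Gamma_k=\sum_{r=1}^k\frac{(-1)^r}{r!}\sum_{\substack{k_1+\dots+k_r=k\\ k_i\ge1}}\int\prod_{i=1}^rb_{k_i}(t_i)\,\mu(dt_i)\\
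\times e^{\frac12\sum_{i,j}k_ik_j\min(t_i,t_j)}\,\delta_{k_1t_1+\dots+k_rt_r}.
\label{Gamma}
\end{multline}
Note that $\Gamma_1=-e^{T/2}\mu$ and that $\Gamma_k$ is supported in $[kt_*,kT]$.

Suppose that a compactly supported signed measure $\Gamma$ on $[0,\infty)$ has Laplace transform $O(e^{-L\theta})$ as $\theta\to\infty$. Then it vanishes on $[0,L)$. Indeed, $\int_{[0,L]}e^{\theta(L-\ell)}\Gamma(d\ell)$ is entire of exponential type, and it is bounded on the left half-plane and on the positive real axis. By the Phragm\'en--Lindel\"of principle it is constant. Since $K$ is arbitrary in Eq.~\eqref{expansion}, the spectrum determines the two locally finite sums
\begin{equation}
\sum_{k\ge1}e^{kc}\,\Gamma_k\qquad\text{and}\qquad\sum_{k\ge1}e^{k\tilde c}\,\Gamma_k .
\label{data}
\end{equation}

On $[0,2t_*)$ only $\Gamma_1$ contributes. This gives $t_*$ and the restriction of $\mu$ to that interval, for every $m$. In particular,
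\begin{equation}
\mu(\{t_*\})=\lim_{\theta\to\infty}e^{\theta t_*-c-T/2}\big[1-F(c,\theta)\big],
\end{equation}
and $P$ is a point mass exactly when this limit equals one. For $p=2$ and $m=1/2$ we have $2t_*\ge T$, so normalization then gives all of $\mu$.

For $m\ne1/2$ we continue by induction on $k\ge2$. Suppose that we know $\mu$ on $[0,kt_*)$ and the numbers $b_1(t_*),\dots,b_{k-1}(t_*)$. Integrating Eq.~\eqref{ode} forward from $t_*$ gives $b_1,\dots,b_{k-1}$ at all times in $[t_*,kt_*)$ not exceeding $T$. Restrict the sums \eqref{data} to $I=[0,(k+1)t_*)$, where $\Gamma_j$ vanishes for $j>k$. Any term of order $j\ge2$ in Eq.~\eqref{Gamma} that falls in $I$ has every $t_i<kt_*$. Hence $\Gamma_2,\dots,\Gamma_{k-1}$ are known on $I$. Subtracting them leaves
\begin{equation}
e^c\,\Gamma_1+e^{kc}\,\Gamma_k\qquad\text{and}\qquad e^{\tilde c}\,\Gamma_1+e^{k\tilde c}\,\Gamma_k .
\end{equation}
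Because $c\ne\tilde c$, these two combinations determine $\Gamma_1$ and $\Gamma_k$ on $I$.

The measure $\Gamma_1$ gives $\mu$ on $I$. In $\Gamma_k$, the terms with $r\ge2$ involve only known quantities. The remaining term is the image of $-b_k(t)e^{k^2t/2}\mu(dt)$ under $t\mapsto kt$. It gives $b_k(t)$ for $\mu$-almost every $t$ near $t_*$. Since $b_k$ is continuous and $t_*$ lies in the support of $\mu$, it gives $b_k(t_*)$. This closes the induction. Once $(k+1)t_*>T$, which takes at most $m^{1-p}$ steps, all of $\mu$ is known. As $\tau$ is strictly increasing, so is $P$, and (ii) follows.

These results locate the information that the one-matrix spectrum of Ref.~\cite{PC} misses. Dropping the diagonal in our argument proves the semicircle law for $M(\sigma)$, so that bulk is indeed independent of $P$. The matrix itself is not: its row sums retain $P$, and the Laplacian moves them into the leading bulk. No second replica and no average over samples or disorder is needed. This holds even in broken phases, where the overlap distribution at fixed disorder fluctuates from one realization to another \cite{MPV}.

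Two limitations remain. For $p\ge3$ and $m=1/2$ the two tails carry the same information, and we have not proved that $\Lambda$ alone determines all of $P$. One sample still suffices there if the tensor degrees are also used. The matrix $W$ is independent of them, so the spectra of $\Lambda+\gamma\diag(d)$, $\gamma\in\mathbb R$, give the joint law of $(\eta,d)$ on the selected sites. Reweighting by $e^{-c-\eta}$ gives that law on the empty sites, and Eq.~\eqref{degree} then gives $P$. The second limitation is that the inversion uses the far tails of the limiting law, and we give no stability estimate for it. How accurately $P$ can be recovered from a matrix of finite size is an open question.

\end{document}
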